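\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\title{Rational Brownian motion and the limits of\\ Markov-modulated fluid flows}
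\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov-modulated Brownian motion (MMBM) is a limit of Markov-modulated fluid flows, and it inherits their matrix-analytic theory. We determine how far this principle reaches. The rank of a process is the dimension of the space spanned by the conditional laws of its future increments. We classify all continuous real processes of finite rank, and we prove that they are exactly the weak limits of Markov-modulated fluid flows of bounded rank, with the best possible bound. If the number of phases is bounded instead, then every limit is an MMBM, and each Brownian phase requires two fluid phases. The processes of finite rank form a much larger class: unlike MMBMs, they approximate in total variation every law that is absolutely continuous with respect to Wiener measure. For every ergodic member of the class, we obtain in finite matrix form the stationary distribution under reflection at two boundaries.
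\end{abstract}

\section{Introduction}

Brownian motions are the only continuous processes with stationary independent increments, while models of queues, dams and insurance risk often call for dependence. The usual remedy is to let a finite Markov chain select the drift and the variance. This gives a Markov-modulated Brownian motion (MMBM), or a Markov-modulated fluid flow when all variances vanish. Much of the appeal of these processes is that their distributions are computed with finite matrices.

The stationary distribution of reflected MMBM was obtained through Wiener--Hopf factorization in Rogers~\cite{rogers}, differential equations in Karandikar and Kulkarni~\cite{kk}, martingales and time reversal in Asmussen~\cite{asmussen} and Ivanovs~\cite{ivanovs}, and Jordan chains in D'Auria \emph{et al.}~\cite{dikm}. Ramaswami~\cite{ram} proposed to view Brownian motion as a limit of fluid flows. Latouche and Nguyen then approximated an MMBM with $m$ phases by fluid flows with $2m$ phases, and carried the fluid formulas to the limit with one boundary~\cite{ln13}, two boundaries~\cite{ln14}, and feedback at the boundaries~\cite{ln16}. In these papers the limit is known beforehand, and two basic questions remain. Which continuous processes can be described by finite matrices? Which processes can be reached from fluid flows? For point processes, Asmussen and Bladt~\cite{ab} answered the first question with the rational arrival processes, and Bean \emph{et al.}~\cite{bnnp} constructed a piecewise linear analogue. We know of no such result for processes with a Brownian component.

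Here, we answer both questions. We show that a continuous process whose conditional future laws span a space of dimension $n$ is governed by a quadratic matrix polynomial $Q+sD+\frac12s^2V$ of order $n$, and we give necessary and sufficient conditions on its coefficients. We call these processes \emph{rational Brownian motions}. They are exactly the weak limits of Markov-modulated fluid flows of bounded rank, and the least possible bound is $n+\rank V$ (Theorem~\ref{t:main}). The MMBMs are exactly the limits of fluid flows with a bounded number of phases, and the doubling of phases in~\cite{ln13} cannot be avoided (Theorem~\ref{t:phases}). The two classes differ as soon as $n=3$, and the larger one allows for mean reversion of a kind that Markov modulation cannot produce. Nevertheless, the stationary analysis of the two-sided reflected process extends to the larger class (Theorem~\ref{t:stat}).

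In Section~\ref{s:prel}, we define the rank and the conditions on the coefficients. We prove in Section~\ref{s:structure} that these conditions are necessary, and in Section~\ref{s:limits} that they are sufficient, by means of a fluid approximation. Section~\ref{s:stat} is devoted to the stationary distribution. In Section~\ref{s:comp}, we compare the new class with MMBMs and with other known models.

\section{Preliminaries}\label{s:prel}

\subsection{Markov-modulated models}

Let $\Omega$ be the space of continuous functions $Y:[0,\infty)\to\R$ with $Y(0)=0$, with the topology of locally uniform convergence and the natural filtration $(\cF_t)$. A \emph{process} is a probability measure on $\Omega$. Thus, only the level is observed, and phases are a means of describing its law.

Let $\kappa$ be a Markov chain on $\{1,\dots,m\}$ with generator $Q$ and initial vector $\alpha$. An MMBM moves as a Brownian motion with drift $\mu_i$ and variance $\sigma_i^2\ge0$ while $\kappa=i$. It is a \emph{fluid flow} if all the $\sigma_i$ are zero. Put $D=\diag(\mu_i)$, $V=\diag(\sigma_i^2)$, $h=\mathbf 1$ and
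\[
F(s)=Q+sD+\tfrac12s^2V .
\]
For $0=t_0\le\dots\le t_r$ and real $\theta_1,\dots,\theta_r$, we have
\begin{equation}\label{e:rep}
\E\exp\Big(\ui\sum_{k=1}^r\theta_k\,[Y(t_k)-Y(t_{k-1})]\Big)
=\alpha\,\ue^{(t_1-t_0)F(\ui\theta_1)}\cdots\ue^{(t_r-t_{r-1})F(\ui\theta_r)}\,h .
\end{equation}
More generally, a real row vector $\alpha$, real $n\times n$ matrices $Q,D,V$ and a real column vector $h$ form a \emph{representation of order $n$} of a process if \eqref{e:rep} holds.

\subsection{The rank of a process}

Define the shifts by $S_tY=Y(t+\cdot)-Y(t)$. For a finite signed measure $a$ on $\Omega$ and a bounded $\cF_t$-measurable function $f$, let $aM_t(f)$ be the image under $S_t$ of the measure $f\cdot a$. Then
\begin{equation}\label{e:mult}
M_t(f)M_r(g)=M_{t+r}(f\cdot g\circ S_t).
\end{equation}
A vector space of signed measures is \emph{stable} if every $M_t(f)$ maps it into itself.

\begin{defn}
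The \emph{rank} of a process $\alpha$ is the dimension of the stable space $\cH_\alpha$ spanned by all the measures $\alpha M_t(f)$.
\end{defn}

This is the notion used by Gilbert~\cite{gilbert} in discrete time and by Asmussen and Bladt~\cite{ab} for point processes. Rank one means that the increments are stationary and independent. The rank of a fluid flow is to its number of phases what the degree of a phase-type distribution is to its order.

A \emph{character} is a function $\chi=\exp(\ui\sum_k\theta_kY(t_k))$, where the sum is finite. The \emph{Hankel matrix} of a process has the entries $\E[\chi\cdot\chi'\circ S_t]$. Its rows are indexed by the pairs $(t,\chi)$ with $\chi$ an $\cF_t$-measurable character, and its columns by the characters $\chi'$.

\begin{lem}\label{l:hankel}
The rank of a process is the rank of its Hankel matrix. It is at most $n$ if \eqref{e:rep} holds with complex vectors and with arbitrary complex $n\times n$ matrices in place of the $F(\ui\theta)$. A weak limit of processes of rank at most $n$ has rank at most $n$.
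\end{lem}

\begin{proof}
Characters determine measures, so the rank of the Hankel matrix is the dimension of the complex span of the $\alpha M_t(\chi)$. If this span has finite dimension, it is closed in total variation. It then contains every $\alpha M_t(f)$, since the $\cF_t$-measurable characters span a dense subspace of $L^1(\cF_t,\alpha)$. This proves the first assertion. Under \eqref{e:rep}, each entry of the Hankel matrix is the product of a row vector depending on $(t,\chi)$ and a column vector depending on $\chi'$, which proves the second. The third holds because minors pass to the limit.
\end{proof}

\subsection{Cones and admissible representations}

Let $\cK$ be a \emph{proper} cone of row vectors, that is, a closed convex cone with nonempty interior which contains no line. Its dual $\cK^*$ consists of the columns $\ell$ such that $a\ell\ge0$ for all $a\in\cK$. A matrix $M$ is \emph{$\cK$-positive} if $\cK M\subset\cK$. For fixed $a^\circ\in\inter\cK$ and $h\in\inter\cK^*$, we have
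\begin{equation}\label{e:norm}
\|M\|\le\gamma\,a^\circ Mh\qquad\text{for all $\cK$-positive $M$.}
\end{equation}
Here and below, $\gamma$ is a constant whose value may change. A matrix $A$ is \emph{cross-positive} if $aA\ell\ge0$ whenever $a\in\cK$, $\ell\in\cK^*$ and $a\ell=0$. We use two results of Schneider and Vidyasagar~\cite{sv}: $A$ is cross-positive if and only if $\ue^{tA}$ is $\cK$-positive for all $t\ge0$, and in that case the largest real part of the eigenvalues of $A$ is itself an eigenvalue.

\begin{defn}\label{d:adm}
The data $(\alpha,Q,D,V,h)$ are \emph{admissible} if $\R^n$ is a direct sum of subspaces $\cH_j$, called \emph{regimes}, carrying proper cones $\cK_j$, such that the following hold with $\cK=\bigoplus_j\cK_j$.
\begin{enumerate}
\item[(i)] The matrices $D$ and $V$ are block diagonal, with blocks $D_j$ and $\sigma_j^2I$. Each regime is either \emph{linear}, with $\sigma_j=0$ and $D_j=c_jI$, or \emph{Brownian}, with $\sigma_j>0$ and
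\[
\cK_j\,\ue^{xD_j}=\cK_j\qquad\text{for all }x\in\R .
\]
\item[(ii)] The matrix $A=Q-\frac12B^2$ is cross-positive on $\cK$, where $B$ is block diagonal, equal to $D_j/\sigma_j$ on the Brownian regimes and to zero on the linear ones.
\item[(iii)] $\alpha\in\cK$, $h\in\inter\cK^*$, $\alpha h=1$ and $Qh=0$.
\end{enumerate}
A \emph{rational Brownian motion} is a process with an admissible representation.
\end{defn}

We write $E_j$ for the projection on $\cH_j$. An MMBM is the case where each $\cK_j$ is a half-line. Informally, a vector of $\cK$ encodes the law of the future, and in a Brownian regime a displacement $x$ of the level multiplies this vector by $\ue^{xD_j/\sigma_j^2}$. The displacement can be undone at once, so this matrix must be an automorphism of the cone. The term $\frac12B^2$ is the corresponding It\^o correction.

\section{Continuous processes of finite rank}\label{s:structure}

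In this section, $\cH$ is a stable space of finite dimension $n$, and $\cK$ is an \emph{invariant cone} in $\cH$. By this we mean a closed convex cone of positive measures which spans $\cH$, and which is mapped into itself by $M_t(f)$ for all $t$ and all $f\ge0$. We choose a basis, so that measures are row vectors and the $M_t(f)$ are matrices. The total mass is a column $h\in\inter\cK^*$. Define the matrix-valued measures
\[
N_t(\mathrm dx)=M_t(1_{\{Y(t)\in\mathrm dx\}}),
\]
whose values are $\cK$-positive.

\begin{lem}\label{l:quad}
There exist real matrices $Q,D,V$, with $Qh=0$, such that $\int\ue^{sx}N_t(\mathrm dx)=\ue^{tF(s)}$ for all $t\ge0$ and all complex $s$.
\end{lem}

\begin{proof}
By \eqref{e:mult}, the Fourier transforms $\widehat N_t(\theta)$ form a semigroup in $t$. Since paths are continuous, $a\widehat N_t(\theta)\to a$ weakly as $t\to0$, and in a finite-dimensional space this is convergence in norm. Thus $\widehat N_t(\theta)=\ue^{t\Phi(\theta)}$ for some matrix $\Phi(\theta)$. Put $Q=\Phi(0)$. Then $Qh=0$, and $\ue^{tQ}$ is bounded by \eqref{e:norm}.

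Fix a probability $a^\circ\in\inter\cK$, and let $\rho_t=a^\circ N_th$ be the law of $Y(t)$ under $a^\circ$. By \eqref{e:norm}, the entries of $N_t$ are dominated by $\gamma\rho_t$. We claim that, for each $\delta>0$,
\begin{equation}\label{e:lind}
p_t:=\rho_t(|x|>\delta)=o(t).
\end{equation}
Clearly $p_t\to0$. Suppose that $p_t\ge\eta t$ along a sequence $t\to0$, with $\eta>0$. Choose $r_0>0$ such that $a^\circ\ue^{rQ}-\frac12a^\circ\in\cK$ for $r\le r_0$, and put $k=\lfloor\eta r_0/p_t\rfloor$. Then $kt\le r_0$ and $kp_t\to\eta r_0$. Let $\xi$ be the number of $l\in\{1,\dots,k\}$ such that $|Y(lt)-Y(lt-t)|>\delta$. Under $a^\circ$, \eqref{e:mult} gives
\[
\E\xi\ge\tfrac12kp_t,\qquad \E\xi^2\le\gamma\,[kp_t+(kp_t)^2].
\]
Hence $\P[\xi\ge1]\ge(\E\xi)^2/\E\xi^2$ stays away from zero. This contradicts the uniform continuity of the paths on $[0,r_0]$, and \eqref{e:lind} follows.

Next, $\int(1-\cos x)\rho_t(\mathrm dx)=1-\operatorname{Re}(a^\circ\ue^{t\Phi(1)}h)=O(t)$. Together with \eqref{e:lind}, this gives $\int_{|x|\le1}|x|^3\rho_t(\mathrm dx)=o(t)$. Therefore
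\[
\frac{\widehat N_t(\theta)-I}{t}
=\frac1t\Big(\int_{|x|\le1}\big(1+\ui\theta x-\tfrac12\theta^2x^2\big)N_t(\mathrm dx)-I\Big)+o(1).
\]
So $\Phi(\theta)$ is a pointwise limit of polynomials in $\ui\theta$ of degree at most two with real coefficients, and it is such a polynomial itself. Finally, $\rho_t$ has an entire characteristic function, hence all exponential moments, and the identity extends to complex $s$.
\end{proof}

\begin{lem}\label{l:split}
Let $W$ be a real matrix and $E$ a projection which commutes with it. Assume that $\theta\mapsto\ue^{\ui\theta W}E$ is a pointwise limit of Fourier transforms of finite measures with $\cK$-positive values. Then $W$ is diagonalizable on the range of $E$, with real eigenvalues, and the corresponding spectral projections are $\cK$-positive.
\end{lem}

\begin{proof}
For $a\in\cK$ and $\ell\in\cK^*$, the function $a\ue^{\ui\theta W}E\ell$ is positive definite, hence bounded. Both cones are spanning, so $\ue^{\ui\theta W}E$ is bounded on $\R$. It is therefore of the form $\sum_w\ue^{\ui\theta w}E^{(w)}$ with real $w$. By Bochner's theorem, $aE^{(w)}\ell\ge0$.
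\end{proof}

\begin{theo}\label{t:structure}
For every probability $\alpha\in\cK$, the data $(\alpha,Q,D,V,h)$ form an admissible representation of $\alpha$, with cone $\cK$.
\end{theo}

\begin{proof}
Equation \eqref{e:rep} and condition (iii) follow from \eqref{e:mult} and Lemma~\ref{l:quad}. The rest of the proof is in three steps.

Firstly, let $a\in\cK$ and $\ell\in\cK^*$ with $a\ell=0$. As $aN_t\ell$ is a positive measure, the polynomial $aF(\ui\theta)\ell=\lim_{t\to0}t^{-1}a\widehat N_t(\theta)\ell$ is bounded in modulus by $aQ\ell$. Thus
\begin{equation}\label{e:tangent}
aQ\ell\ge0,\qquad aD\ell=0 .
\end{equation}
In particular, both $D$ and $-D$ are cross-positive, and $\cK\ue^{xD}=\cK$ for all real $x$.

Secondly, we construct the regimes. The image of $N_t$ under $x\mapsto x/\sqrt t$ has the Fourier transform $\ue^{tF(\ui\theta/\sqrt t)}$, which tends to $\ue^{-\theta^2V/2}$ as $t\to0$. By L\'evy's continuity theorem, the limit is the transform of a measure with $\cK$-positive values, total mass $I$ and second moment $V$. The image of that measure under $x\mapsto x^2/k$ has the transform $I+\ui\theta V/k+o(1/k)$, and its $k$th convolution power has a transform which tends to $\ue^{\ui\theta V}$. By Lemma~\ref{l:split}, $V=\sum_vvE^{(v)}$ with $\cK$-positive projections, so that $\cK=\bigoplus_v\cK E^{(v)}$. The eigenvalues $v$ are nonnegative because $\ue^{-\theta^2V/2}$ is bounded. If $a\in\cK E^{(v)}$ and $\ell\in E^{(w)}\cK^*$ with $v\ne w$, then $a\ell=0$, and so $aD\ell=0$. Hence $D$ commutes with every $E^{(v)}$. The eigenspaces with $v>0$ are our Brownian regimes.

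As $D$ and $V$ commute, the matrices $\exp(r[\ui\theta D-\theta^2V/(2t)])$ are bounded for $0\le r\le1$ and $t>0$. Duhamel's formula then gives
\[
\ue^{tF(\ui\theta/t)}E^{(0)}=\ue^{\ui\theta D}E^{(0)}+O(t).
\]
By Lemma~\ref{l:split} again, the kernel of $V$ splits into eigenspaces of $D$ with $\cK$-positive projections. These are our linear regimes, and (i) is proved.

Thirdly, we check (ii). It suffices to take $a\in\cK_j$ and $\ell\in E_k\cK^*$ with $a\ell=0$. If $j\ne k$, or if $j$ is linear, then $aA\ell=aQ\ell\ge0$. If $j=k$ is Brownian, we expand $\exp(tQ+\ui\theta\sqrt t\,D-\frac12\theta^2V)$ and use \eqref{e:tangent} to find
\[
\lim_{t\to0}\ \frac1t\,a\,\ue^{tF(\ui\theta/\sqrt t)}\ell
=\ue^{-\sigma_j^2\theta^2/2}\big(aQ\ell-\tfrac12\theta^2aD^2\ell\big).
\]
The limit is a continuous, integrable and positive definite function of $\theta$, so its integral is nonnegative. This integral is a positive multiple of $aQ\ell-aD^2\ell/(2\sigma_j^2)=aA\ell$.
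\end{proof}

If $\alpha$ has finite rank $n$, the positive measures in $\cH_\alpha$ form an invariant cone. The resulting representation, of order $n$, is called the \emph{canonical representation} of $\alpha$.

\section{Limits of fluid flows}\label{s:limits}

We now start from admissible data and build a process. As in~\cite{ram,ln13}, each Brownian regime is replaced by an ascending and a descending copy, with fast switching between the two. Since $D_j$ need not be diagonalizable, it cannot be added to the fluid rates, and we place it in the generator instead.

\begin{lem}\label{l:approx}
Any admissible data of order $n$ represent a process. This process is a weak limit of fluid flows of rank at most $n+\rank V$.
\end{lem}

\begin{proof}
We group the Brownian regimes under the index $\mathsf b$ and the linear ones under the index $\mathsf l$, and we regard $B$ and $\Theta=\sqrt V$ as matrices on the Brownian part. On the cone $\cK'=\cK_{\mathsf b}\oplus\cK_{\mathsf b}\oplus\cK_{\mathsf l}$, of dimension $n+\rank V$, define for small $\eps>0$
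\[
T_\eps=\mat{A_{\mathsf{bb}}+\eps^{-1}B-\eps^{-2}I&\eps^{-2}I&A_{\mathsf{bl}}\\
\eps^{-2}I&A_{\mathsf{bb}}-\eps^{-1}B-\eps^{-2}I&A_{\mathsf{bl}}\\
\frac12A_{\mathsf{lb}}&\frac12A_{\mathsf{lb}}&A_{\mathsf{ll}}}
\]
and $C_\eps=\diag(\eps^{-1}\Theta,\,-\eps^{-1}\Theta,\,D_{\mathsf l})$. By (i) and (ii), the diagonal blocks of $T_\eps$ are cross-positive and the other blocks map cone into cone. Thus $T_\eps$ is cross-positive on $\cK'$.

\emph{The limit of the matrices.} Write a column as $(p+q,\,p-q,\,r)$. In the coordinates $u=(p,q,r)$, the matrix $T_\eps+sC_\eps$ maps $u$ to
\[
\mat{A_{\mathsf{bb}}p+A_{\mathsf{bl}}r+\eps^{-1}(B+s\Theta)q\\
\eps^{-1}(B+s\Theta)p+(A_{\mathsf{bb}}-2\eps^{-2}I)q\\
A_{\mathsf{lb}}p+(A_{\mathsf{ll}}+sD_{\mathsf l})r}.
\]
The real part of the inner product of this vector with $u$ is at most
\[
\gamma(1+|s|)\big(|u|^2+\eps^{-1}|p||q|\big)-2\eps^{-2}|q|^2\le\gamma(1+|s|^2)|u|^2 .
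\]
Hence, uniformly in $\eps$,
\begin{equation}\label{e:bound}
\|\ue^{t(T_\eps+sC_\eps)}\|\le\ue^{\gamma t(1+|s|^2)} .
\end{equation}
Let $J$ map $(p,r)$ to $(p,0,r)$, and let $J_\eps(s)$ map it to $(p,q,r)$ with $q=\eps(2I-\eps^2A_{\mathsf{bb}})^{-1}(B+s\Theta)p$. On the Brownian part, $\frac12(B+s\Theta)^2=\frac12B^2+sD+\frac12s^2V$. So, for fixed $s$,
\begin{equation}\label{e:corr}
J_\eps(s)=J+O(\eps),\qquad (T_\eps+sC_\eps)J_\eps(s)=JF(s)+O(\eps^2).
\end{equation}
By Duhamel's formula, \eqref{e:bound} and \eqref{e:corr} imply that
\begin{equation}\label{e:conv}
\ue^{t(T_\eps+sC_\eps)}J=J\ue^{tF(s)}+O(\eps).
\end{equation}

\emph{Normalization.} The vector $h_\eps=J_\eps(0)h$ tends to $Jh$, which is interior to the dual of $\cK'$, and $T_\eps h_\eps=O(\eps^2)$. Thus $h_\eps$ and $\eps h_\eps-T_\eps h_\eps$ are also interior to that dual when $\eps$ is small. Fix $a^\circ\in\inter\cK'$ and put
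\[
T'_\eps=T_\eps-\eps I+\frac{(\eps h_\eps-T_\eps h_\eps)\,a^\circ}{a^\circ h_\eps}.
\]
Then $T'_\eps h_\eps=0$ and $T'_\eps=T_\eps+O(\eps)$, so that \eqref{e:bound} and \eqref{e:conv} hold for $T'_\eps$. Moreover, $aT'_\eps\ell>0$ for all nonzero $a\in\cK'$ and nonzero $\ell$ in its dual with $a\ell=0$. By compactness, there is $\delta>0$, depending on $\eps$, such that $P=I+\delta T'_\eps$ maps $\cK'\setminus\{0\}$ into $\inter\cK'$. We also choose $\alpha_\eps\in\inter\cK'$ with $\alpha_\eps h_\eps=1$ and $\alpha_\eps J\to\alpha$.

\emph{The phases.} The set $\{aP:a\in\cK',\ ah_\eps=1\}\cup\{\alpha_\eps\}$ is a compact subset of $\inter\cK'$. The cone $\cK'$ is a direct sum of copies of the $\cK_j$, and the projection of this set on each copy lies in a finitely generated subcone of that copy. Let the rows of $W$ be the generators of all these subcones, scaled so that $Wh_\eps=\mathbf 1$. Then
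\[
WP=\widehat PW,\qquad WC_\eps=\widehat CW,\qquad\alpha_\eps=\widehat\alpha W,
\]
where $\widehat P$ and $\widehat\alpha$ are nonnegative and $\widehat C$ is diagonal. Multiplying by $h_\eps$, we see that $\widehat P$ and $\widehat\alpha$ are stochastic. The fluid flow with generator $(\widehat P-I)/\delta$, rates $\widehat C$ and initial vector $\widehat\alpha$ therefore has the representation $(\alpha_\eps,T'_\eps,C_\eps,0,h_\eps)$. Its rank is at most $n+\rank V$.

\emph{Convergence.} By \eqref{e:bound} and \eqref{e:conv}, the characteristic functions of these flows converge to the right-hand side of \eqref{e:rep}. The vectors $\alpha_\eps\ue^{t_0T'_\eps}$ lie in $\{a\in\cK':ah_\eps=1\}$, so they are uniformly bounded. Thus \eqref{e:bound}, with $s=\pm t^{-1/2}$, gives
\[
\E\exp\big(|Y(t_0+t)-Y(t_0)|/\sqrt t\big)\le\gamma\qquad\text{for }t_0\ge0,\ 0<t\le1 .
\]
The fourth moments of the increments are then at most $\gamma t^2$, and the family is tight by Kolmogorov's criterion.
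\end{proof}

The next lemma shows that no construction is more economical. Its proof uses a Loewner matrix, a standard tool of rational interpolation~\cite{aa}.

\begin{lem}\label{l:lower}
Let $(\alpha,Q,D,V,h)$ be the canonical representation of a process of rank $n$. If the process is a weak limit of fluid flows of rank at most $N$, then $N\ge n+\rank V$.
\end{lem}

\begin{proof}
Adding the same drift $ct$ to all the processes replaces $D$ by $D+cI$ and changes no rank. So we may assume that all linear regimes of $\alpha$ have nonzero slopes. Choose rows $(t_i,\chi_i)$ and columns $\chi'_j$ which give a nonsingular $n\times n$ submatrix of the Hankel matrix. For imaginary $s$, put
\[
H(s)_{ij}=\int_0^\infty\ue^{-t}\,\E\big[\chi_i\ \ue^{s[Y(t_i+t)-Y(t_i)]}\ \chi'_j\circ S_{t_i+t}\big]\ud t .
\]
Then $H(s)=L(I-F(s))^{-1}L'$, where $L$ and $L'$ are square and $LL'$ is the chosen submatrix. In particular, they are invertible. Take distinct imaginary numbers $s_1,s_2,s'_1,s'_2$, and form the $2n\times2n$ matrix $\Lambda$ with the blocks
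\[
\Lambda_{uv}=\frac{H(s_u)-H(s'_v)}{s_u-s'_v}
=L(I-F(s_u))^{-1}\big[D+\tfrac12(s_u+s'_v)V\big](I-F(s'_v))^{-1}L' .
\]
We remove the invertible factors and subtract the first block row and column from the second ones, to obtain
\[
\rank\Lambda=\rank\mat{D+\frac12(s_1+s_1')V&V\\V&0}=n+\rank V .
\]
Define $H^k$ and $\Lambda^k$ for the $k$th fluid flow, with the same characters. All measures in the stable space of that flow are carried by paths with a common Lipschitz constant, so its canonical representation has $V^k=0$. The formula for the blocks, now with rectangular outer factors, shows that $\Lambda^k$ factors through the matrix $D^k$, of order at most $N$. As $\Lambda^k\to\Lambda$, we conclude that $\rank\Lambda\le N$.
\end{proof}

Our first main result collects these facts.

\begin{theo}\label{t:main}
For a continuous real process, the following are equivalent:
\begin{enumerate}
\item[(a)] it has finite rank;
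\item[(b)] it is a rational Brownian motion;
\item[(c)] it is a weak limit of Markov-modulated fluid flows of bounded rank.
\end{enumerate}
If the rank is $n$, then the canonical representation is admissible and has the least possible order $n$, and the least possible bound in \textup{(c)} is $n+\rank V$.
\end{theo}

\begin{proof}
Theorem~\ref{t:structure}, Lemma~\ref{l:approx} and Lemma~\ref{l:hankel} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a). The last assertion follows from these and Lemma~\ref{l:lower}.
\end{proof}

The flows in Lemma~\ref{l:approx} have bounded rank, but their number of phases may grow as $\eps\to0$. We now determine when this growth can be avoided.

\begin{lem}\label{l:poly}
A process which has an admissible representation with a polyhedral cone is an MMBM, with one phase for each extreme ray.
\end{lem}

\begin{proof}
Let the rows $w_i$ of $W$ generate the extreme rays, with $Wh=\mathbf 1$. Each $w_i$ lies in a single regime, so it is an eigenvector of $V$. The automorphisms $\ue^{xD}$ permute the finitely many extreme rays and depend continuously on $x$, so $w_i$ is an eigenvector of $D$ and $B$ as well. The cone $\cK+\R w_i$ is closed, being polyhedral. It therefore contains $w_iA=\lim_{t\downarrow0}(w_i\ue^{tA}-w_i)/t$, and hence $w_iQ$. Thus $WF(s)=(\widehat Q+s\widehat D+\frac12s^2\widehat V)W$, where $\widehat D$ and $\widehat V\ge0$ are diagonal, $\widehat Q$ is nonnegative off the diagonal, and $\widehat Q\mathbf 1=WQh=0$. Finally, $\alpha=\widehat\alpha W$ for a probability vector $\widehat\alpha$.
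\end{proof}

\begin{theo}\label{t:phases}
A process is a weak limit of Markov-modulated fluid flows with at most $N$ phases if and only if it is an MMBM with $m_0$ phases of zero variance and $m_+$ phases of positive variance, for some $m_0$ and $m_+$ such that $m_0+2m_+\le N$.
\end{theo}

\begin{proof}
Sufficiency is essentially the result of~\cite{ln13}. It also follows from the proof of Lemma~\ref{l:approx}, where $\cK'$ is now an orthant and $W$ may be taken diagonal.

Conversely, suppose that fluid flows with at most $N$ phases converge to $\alpha$. Let $P_i^k$ be the law of the $k$th flow started in phase $i$. We pass to a subsequence along which the set of phases is fixed and, for each $i$, either $P^k_i$ converges to a limit $P_i$, or no subsequence of it is tight. Let $\mathcal I$ be the set of phases of the first kind.

Suppose that the flows are started so that their laws are tight, and let $\tau_k$ be uniformly bounded stopping times. The laws of $S_{\tau_k}Y$ are tight, and they dominate $\P[\kappa(\tau_k)=j]\,P_j^k$. Hence
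\begin{equation}\label{e:negl}
\P[\kappa(\tau_k)=j]\to0\qquad\text{for }j\notin\mathcal I .
\end{equation}
Let $\cK$ be the cone generated by the $P_i$, $i\in\mathcal I$. With $\tau_k=0$, we find that $\alpha\in\cK$. With $\tau_k=t$, we find that
\[
P_iM_t(f)=\lim_k\sum_j\E_i^k[f;\ \kappa(t)=j]\,P_j^k\in\cK
\]
for bounded continuous $\cF_t$-measurable $f\ge0$. By approximation in $L^1(P_i)$, the conclusion $P_iM_t(f)\in\cK$ holds without continuity. So $\cK$ is a polyhedral invariant cone in the stable space that it spans. By Theorem~\ref{t:structure} and Lemma~\ref{l:poly}, $\alpha$ is an MMBM whose phases are the distinct extreme elements among the $P_i$, and $P_i$ is the law of this MMBM started in the corresponding phase.

It remains to show that if $P_i$ is extreme and its phase has positive variance, then $P_j=P_i$ for some $j\ne i$. Let $\zeta_k$ be the first time the $k$th flow leaves its initial phase $i$. If the rate of $\zeta_k$ were bounded along a subsequence, $P_i$ would give positive mass to the closed set of paths that are linear on $[0,1]$, which is impossible. Thus $\zeta_k\to0$ in probability, and the law of $S_{\zeta_k\wedge1}Y$ tends to $P_i$. By \eqref{e:negl}, $P_i$ is a convex combination of the $P_j$ with $j\in\mathcal I\setminus\{i\}$. Being extreme, it is one of them.
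\end{proof}

\begin{rem}\label{r:two}
Proper cones of dimension at most two are polyhedral. So every continuous process of rank two is an MMBM with two phases. For rank one, we recover the classical characterization of Brownian motion with drift.
\end{rem}

\section{Stationary distribution of two-sided rational Brownian motion}\label{s:stat}

\begin{ass}\label{a:erg}
The process $\alpha$ has finite rank, it is invariant and ergodic under the shifts $S_t$, and it is not identically zero.
\end{ass}

This assumption holds throughout the section, and we use the canonical representation. By invariance, every measure in $\cH_\alpha$ is dominated by a multiple of $\alpha$. Let $E_\uparrow$ be the projection on the sum of the Brownian regimes and the linear regimes with positive slope. Define $E_\downarrow$ in the same way with negative slopes. We begin with the equation
\begin{equation}\label{e:ode}
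\tfrac12Vu''+Du'+Qu=0 .
\end{equation}

\begin{lem}\label{l:paths}
\textup{(a)} If regime $j$ is linear and $a\in\cK_j$, then $a$-almost every path is linear with slope $c_j$ on some initial interval.

\textup{(b)} The solutions of \eqref{e:ode} form a space of dimension $\rank E_\uparrow+\rank E_\downarrow$.

\textup{(c)} The path $Y$ is almost surely unbounded.
\end{lem}

\begin{proof}
The function $\exp(t[\ui\theta D-\frac12\theta^2V])$ is the Fourier transform of a block diagonal measure. Its block is $\delta_{c_jt}I$ on a linear regime. On a Brownian regime, it is the centered normal law of variance $\sigma_j^2t$, weighted by $\exp([xD_j-\frac12tD_j^2]/\sigma_j^2)$. These measures are bounded in total variation for $t\le1$. Hence, for a linear regime, the Duhamel series gives
\[
E_jN_tE_j=\delta_{c_jt}\,(E_j+tE_jQE_j)+O(t^2)
\]
in total variation. We apply this on the intervals of finer and finer dyadic partitions and use the positivity of the projections, to obtain
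\begin{equation}\label{e:linear}
a\big(Y(r)=c_jr\text{ for all }r\le t\big)\ge a\,\ue^{tQ_{jj}}h\qquad\text{for }a\in\cK_j .
\end{equation}
Letting $t\to0$ proves (a).

For $b\ge0$, the event $\Omega_b=\{\sup Y-\inf Y\le b\}$ is contained in $S_t^{-1}\Omega_b$, so its probability is zero or one. By assumption, $\Omega_0$ is null. If there is a regime $j$ with slope zero, \eqref{e:linear} and \eqref{e:norm} thus show that $\ue^{tQ_{jj}}\to0$, and $Q_{jj}$ is invertible. The components of $u$ in that regime can then be eliminated from \eqref{e:ode}. The remaining equation has order two in the Brownian components and order one in the others, with invertible leading coefficients. This proves (b), and shows that $\det F(s)$ is not identically zero.

If $\Omega_b$ had probability one, then for each real $s$ the $\cK$-positive matrices $\ue^{tF(s)}$ would be bounded, with $\alpha\ue^{tF(s)}h\ge\ue^{-|s|b}$. The largest real part of the eigenvalues of $F(s)$ would be zero, and $F(s)$ would be singular for every real $s$. This contradiction proves (c).
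\end{proof}

Fix $b>0$. For $y\in[0,b]$, let $\tau=\inf\{t:y+Y(t)\notin[0,b]\}$. Let $aM_y^\uparrow$ and $aM_y^\downarrow$ be the images under $S_\tau$ of the restrictions of $a$ to $\{y+Y(\tau)=b\}$ and to $\{y+Y(\tau)=0\}$.

\begin{lem}\label{l:exit}
The maps $M_y^\uparrow$ and $M_y^\downarrow$ are $\cK$-positive matrices. For any columns $g_0$ and $g_b$, equation \eqref{e:ode} has exactly one solution such that $E_\downarrow u(0)=E_\downarrow g_0$ and $E_\uparrow u(b)=E_\uparrow g_b$. It is given on $[0,b]$ by
\[
u(y)=M_y^\downarrow g_0+M_y^\uparrow g_b .
\]
\end{lem}

\begin{proof}
We work under a probability $a\in\cK$. The conditional law $\pi_t$ of $S_tY$ given $\cF_t$ belongs to $\cK$. Indeed, choose bounded continuous functions $\varphi_1,\dots,\varphi_n$ on $\Omega$ dual to the basis of $\cH_\alpha$. Any bounded $\psi$ differs from a combination of these by a function which every measure in $\cH_\alpha$ annihilates. By stability, the shift of that function has conditional expectation zero. So $\pi_t$ is the element of $\cH_\alpha$ with coordinates $\E[\varphi_i\circ S_t\,|\,\cF_t]$. It follows that
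\[
\E\big[\pi_{t+r};\ Y(t+r)-Y(t)\in\mathrm dx\,\big|\,\cF_t\big]=\pi_tN_r(\mathrm dx).
\]
A solution $u$ of \eqref{e:ode} is an exponential polynomial, and Lemma~\ref{l:quad} gives
\[
\int N_r(\mathrm dx)\,u(y+x)=\ue^{rF(\mathrm d/\mathrm dy)}u(y)=u(y).
\]
Hence $\pi_t\ue^{-tQ}$ and $\pi_tu(y+Y(t))$ are martingales. We replace $\pi_t$ by its right limit and $\cF_t$ by $\cF_{t+}$. As $t\mapsto S_tY$ is continuous, approximation from above shows that $\pi$ gives the conditional law of the future at finite stopping times as well. Thus $aM_y^\uparrow=\E[\pi_\tau;\ y+Y(\tau)=b]\in\cK$, and likewise $aM_y^\downarrow\in\cK$. The time $\tau$ is finite by Lemma~\ref{l:paths}(c), and the second martingale is bounded up to $\tau$. Optional stopping gives
\[
u(y)=M_y^\downarrow u(0)+M_y^\uparrow u(b).
\]
The measure $aM_y^\uparrow$ is carried by paths that take positive values at arbitrarily small times. Its components in the regimes are positive measures, so $M_y^\uparrow=M_y^\uparrow E_\uparrow$ by Lemma~\ref{l:paths}(a). Similarly, $M_y^\downarrow=M_y^\downarrow E_\downarrow$. The map $u\mapsto(E_\downarrow u(0),E_\uparrow u(b))$ is therefore injective, and it is bijective by Lemma~\ref{l:paths}(b).
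\end{proof}

Extend $Y$ to negative times with stationary increments, and let $\overline Y(t)=-Y(-t)$, $t\ge0$, be the time-reversed process. For a bounded function $\psi$ of $\{Y(t):t\ge0\}$, let $\ell_\psi$ be the column such that $a\ell_\psi=\int\psi\ud a$ for all $a\in\cH_\alpha$.

\begin{lem}\label{l:rev}
The process $\overline Y$ satisfies Assumption~\ref{a:erg}. Its canonical representation is $(h^\top,Q^\top,D^\top,V^\top,\alpha^\top)$, where the row $\ell_\psi^\top$ stands for the measure $\E[\psi;\ \overline Y\in\cdot\,]$.
\end{lem}

\begin{proof}
Invariance and ergodicity are preserved by time reversal. By stationarity, the stable space of $\overline Y$ consists of the measures $\E[\psi;\ \overline Y\in\cdot\,]$, where $\psi$ is $\cF_t$-measurable for some $t$. The corresponding $\ell_\psi$ fill $\R^n$. The integral of the character in \eqref{e:rep} against $\E[\psi;\ \overline Y\in\cdot\,]$ is
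\[
\alpha\,\ue^{(t_r-t_{r-1})F(\ui\theta_r)}\cdots\ue^{(t_1-t_0)F(\ui\theta_1)}\,\ell_\psi .
\]
The rows which multiply $\ell_\psi$ span $\mathbb C^n$, by the proof of Lemma~\ref{l:hankel}. So the measure and $\ell_\psi$ determine each other, and it remains to transpose.
\end{proof}

Let $\widetilde Y$ be the process obtained from $Y$ by reflection at $0$ and at $b$.

\begin{theo}\label{t:stat}
Under Assumption~\ref{a:erg}, the boundary value problem
\begin{equation}\label{e:bvp}
\tfrac12G''V-G'D+GQ=0,\qquad G(0)E_\uparrow=\alpha E_\uparrow,\qquad G(b)E_\downarrow=0
\end{equation}
has a unique row-vector solution. From any initial level, $\widetilde Y(t)$ converges in distribution to a random variable $Z$ with
\[
\P[Z>x]=G(x)h,\qquad 0\le x<b .
\]
In particular, $Z$ has a matrix-exponential density on $(0,b)$, and masses $1-G(0)h$ and $G(b)h$ at the boundaries. In the stationary version, $G(x)$ is the law of the future increments restricted to the event $\{Z>x\}$.
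\end{theo}

\begin{proof}
Start the reflected process at time $-t$. Once the range of $Y$ on $[-t,0]$ exceeds $b$, the value at time zero depends neither on $t$ nor on the initial level. By Lemma~\ref{l:paths}(c) applied to $\overline Y$, this happens for large $t$. The explicit formula for the reflection map on $[0,b]$, see~\cite{klrs,am}, shows that this value is
\[
Z=\sup_{t\ge0}\ \min\Big\{\overline Y(t),\ b+\inf_{r\le t}\overline Y(r)\Big\}.
\]
Let $U_x$ be the event that $\overline Y$ leaves $[x-b,x]$ through the upper end. Then $\{Z>x\}\subset U_x\subset\{Z\ge x\}$, which is the duality of Siegmund~\cite{siegmund}.

Apply Lemma~\ref{l:exit} to $\overline Y$, with $g_0=0$ and $g_b=\alpha^\top$, and put $G(x)=u(b-x)^\top$. By Lemma~\ref{l:rev}, the problem for $u$ becomes \eqref{e:bvp}, and $G(x)\ell_\psi=\E[\psi;\ U_x]$. For $\psi\ge0$, this continuous function of $x$ lies between $\E[\psi;\ Z>x]$ and $\E[\psi;\ Z\ge x]$, so it equals the former on $[0,b)$. For $\psi=1$, we have $\ell_\psi=h$.
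\end{proof}

No assumption was needed on the variances or on the mean drift $\alpha Dh$. Under those of~\cite{ln14}, the solution takes a familiar form.

\begin{cor}\label{c:product}
If $V$ is nonsingular and $\alpha Dh\ne0$, there is no mass at the boundaries, and
\begin{equation}\label{e:product}
G(x)=\mat{\alpha&0}\mat{I&\ue^{R_+b}\\ \ue^{R_-b}&I}^{-1}\mat{\ue^{R_+x}\\ \ue^{R_-(b-x)}},
\end{equation}
where $R_\pm$ solve $\frac12R^2V\mp RD+Q=0$. The eigenvalues of $-R_+$ and of $R_-$ together are the $2n$ roots of $\det F(s)$. Those of $R_\pm$ have nonpositive real parts, strictly negative for $R_+$ if $\alpha Dh<0$ and for $R_-$ if $\alpha Dh>0$.
\end{cor}

\begin{proof}
We work with $\overline Y$. Let $M(x)$ map a law to the law of the future after the first passage above level $x$, on the event that this passage occurs. These are matrices, by the proof of Lemma~\ref{l:exit}, and $M(x+x')=M(x)M(x')$. Moreover, $M(b-y)=M^\uparrow_y+M_y^\downarrow M(b)$. As $E_\uparrow=E_\downarrow=I$, Lemma~\ref{l:exit} shows that $y\mapsto M(b-y)$ solves \eqref{e:ode} with transposed coefficients, and that $M(0)=I$. So $M(x)^\top=\ue^{R_+x}$, where $R_+$ solves the first quadratic equation. Downward passages give $R_-$.

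Both semigroups are bounded. By the ergodic theorem, $\overline Y(t)/t\to\alpha Dh$, so the semigroup of passages against the drift tends to zero. For the same reason, $\overline Y$ crosses $[0,b]$ finitely many times, and the powers of $\ue^{R_+b}\ue^{R_-b}$ tend to zero. The inverse in \eqref{e:product} thus exists, and the right-hand side solves \eqref{e:bvp}. The $2n$ rows of the last factor are independent solutions of the differential equation, which gives the statement about the roots.
\end{proof}

\begin{cor}
Under Assumption~\ref{a:erg}, the stationary distributions of the fluid flows of Lemma~\ref{l:approx}, reflected at $0$ and $b$, converge weakly to the law of $Z$.
\end{cor}

\begin{proof}
Start the phase in a stationary vector $\widehat\alpha$, and put $\alpha_\eps=\widehat\alpha W$. Then $\alpha_\eps T'_\eps=0$, and \eqref{e:corr} gives $\alpha_\eps JQ=O(\eps)$. Any limit point of $\alpha_\eps J$ is thus a shift-invariant probability in $\cH_\alpha$, and it equals $\alpha$ by ergodicity. By the last step in the proof of Lemma~\ref{l:approx}, these flows converge weakly to $\alpha$. The stationary level at time $t$ lies between the levels obtained by starting from $0$ and from $b$. These two bounds are continuous functions of the path, and under $\alpha$ they coincide with a probability which tends to one as $t\to\infty$.
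\end{proof}

\section{Comparison with existing literature}\label{s:comp}

For an MMBM, \eqref{e:bvp} is the system of~\cite{kk}, and \eqref{e:product} is equivalent to the formulas of~\cite{rogers,ivanovs,ln14}. In the notation of~\cite{ln14}, $R_+=\Theta K_0\Theta^{-1}$ and $R_-=\Theta K_0^*\Theta^{-1}$. We now show that these formulas cover many more processes than MMBMs. Given its phase process, an MMBM is Gaussian, and its variance is its quadratic variation $\langle Y\rangle_t$. Hence every MMBM satisfies
\begin{equation}\label{e:obstruction}
\E\,Y(t)^2\ge\E\langle Y\rangle_t,\qquad
|\E\,\ue^{\ui\theta Y(t)}|\le\E\,\ue^{-\theta^2\langle Y\rangle_t/2}.
\end{equation}

\begin{exa}
Take $V=I$ and
\[
Q=\mat{-\frac16&\frac13&0\\[2pt] \frac13&-\frac23&0\\[2pt] 0&0&-1},\qquad
D=\mat{0&0&0\\0&0&1\\0&-1&0},\qquad h=\mat{2\\1\\0},\qquad\alpha=\tfrac15h^\top .
\]
The rotations $\ue^{xD}$ preserve the circular cone $\cK=\{a:a_1\ge(a_2^2+a_3^2)^{1/2}\}$, and $A=-\frac12I+\frac13w^\top w$ with $w=(1,1,0)\in\cK$. So the data are admissible. The increments are stationary because $\alpha Q=0$, and
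\[
\E\,Y(t)^2=t+2\int_0^t(t-r)\,\alpha D\ue^{rQ}Dh\ud r=t-\tfrac25\big(t-1+\ue^{-t}\big).
\]
If $Y$ were an MMBM, we would have $\E\langle Y\rangle_t=\lim_kk\,\E\,Y(t/k)^2=t$, which contradicts \eqref{e:obstruction}. Thus $Y$ is not an MMBM with any number of phases. By Remark~\ref{r:two}, its rank is three, the least possible for such a process.
\end{exa}

The second inequality in \eqref{e:obstruction} passes to limits. It shows that MMBMs with quadratic variation $t$ cannot approximate, even weakly, the Ornstein--Uhlenbeck process with unit diffusion coefficient on $[0,1]$. Rational Brownian motions have no such limitation.

\begin{theo}
Every process that is absolutely continuous with respect to Wiener measure is a limit in total variation of rational Brownian motions, themselves absolutely continuous with respect to Wiener measure.
\end{theo}

\begin{proof}
We work under Wiener measure. Approximate the square root of the density in $L^2$ by a trigonometric polynomial $p$ in the increments of $Y$ over finitely many consecutive intervals. Replace the lengths of these intervals by independent Erlang variables with the same means, independent of $Y$, and call the result $p'$. If the Erlang orders are large, $p'$ is close to $p$ in $L^2$. The density $\E[|p'|^2\,|\,Y]/\E|p'|^2$ is then close in $L^1$ to the given one.

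The Erlang stages, followed by an absorbing state, form a finite Markov chain $\kappa$, with generator $Q_0$ say. Each term of $|p'|^2$ is a multiple of $\exp(\ui\int\eta_{\kappa(t)}\ud Y(t))$, for some numbers $\eta_i$ which vanish at the absorbing state. The expectation of this term times a character has the form \eqref{e:rep}, with $F(\ui\theta)$ replaced by $Q_0-\frac12\diag((\theta+\eta_i)^2)$ and with a suitable final vector. Taking the direct sum over the terms, we see from Lemma~\ref{l:hankel} that the new process has finite rank. Theorem~\ref{t:main} completes the proof.
\end{proof}

Three other lines of work are close to ours. Invariant cones, and the link between polyhedral cones and Markovian representations, go back to Heller~\cite{heller} for functions of Markov chains and to O'Cinneide~\cite{ocinneide} for phase-type distributions. We have borrowed this idea in Lemmas~\ref{l:approx} and~\ref{l:poly}. When $V=0$, Definition~\ref{d:adm} describes piecewise linear processes of the kind constructed by Bean \emph{et al.}~\cite{bnnp}. Theorem~\ref{t:structure} shows that their block structure is forced by finite rank. Finally, when $\cK$ is the cone of positive semidefinite matrices, $Q$ is a Lindblad generator and $D$ is the map $\rho\mapsto c\rho+\rho c^*$ for one of its jump operators $c$, the exponent $Q+sD+\frac12s^2I$ describes the output of a continuous quantum measurement; see Holevo~\cite{holevo} and Barchielli and Gregoratti~\cite{bg}. That theory includes a L\'evy--Khintchine formula for such exponents, and a violation of the first inequality in \eqref{e:obstruction} is known there as squeezing. It takes the cone and complete positivity as postulates, whereas here the cone and the conditions on the matrices are derived from the law of the level alone.

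\end{document}
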